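\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}

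\begin{document}

\title[Quasi-amplified endomorphisms]{On quasi-amplified endomorphisms admitting no amplified model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension at least two, a quasi-amplified endomorphism of a smooth rational variety no iterate of which is birationally conjugate to an amplified endomorphism. On surfaces we determine all such endomorphisms, and we show that they still have a projective model with countably many, Zariski dense, periodic points. As a corollary, the multiplier of an invariant rational $2$-form under a surface automorphism of positive entropy is a root of unity or a Galois conjugate of the dynamical degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is $\C$. An \emph{endomorphism} is a surjective morphism from a projective variety to itself; it is automatically finite.

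Much of the dynamics of an endomorphism $f\colon X\to X$ is governed by the positivity of the divisors $f^*D-D$. Following Krieger--Reschke \cite{KR17} and Meng \cite{Men23}, one says that $f$ is
\begin{itemize}
\item \emph{amplified} if $f^*D-D$ is ample for some Cartier divisor $D$;
\item \emph{quasi-amplified} if $f^*D-D$ is big for some Cartier divisor $D$;
\item \emph{PCD} if its periodic points form a countable and Zariski dense set.
\end{itemize}
By a theorem of Fakhruddin \cite[Theorem 5.1]{Fak03}, the periodic points of an amplified endomorphism are Zariski dense. No curve is fixed pointwise by an iterate, so such an endomorphism is PCD.

If one blows up a fixed point of an amplified automorphism of a manifold, the lifted automorphism is quasi-amplified and no longer amplified. Meng raised the question whether this process can always be undone. We separate it into two parts.

\begin{question}[{cf.~\cite{Men23}}]\label{que: main}
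Let $f$ be a quasi-amplified endomorphism. Is some iterate of $f$ birationally conjugate to
\begin{enumerate}
\item an amplified endomorphism, or at least to
\item a PCD endomorphism?
\end{enumerate}
\end{question}

The main theorem of \cite{Men23} answers (1) affirmatively for klt varieties with numerically trivial canonical divisor, by means of equivariant birational contractions. For a surface automorphism, the natural candidate is the contraction of all periodic curves. It exists as a normal complex surface, but Cantat and Dupont \cite{CD20} observed that it need not be projective.

We show that (1) has a negative answer in every dimension at least two, even if generically finite covers and quotients are allowed. Call two endomorphisms $f\colon X\to X$ and $h\colon Y\to Y$ \emph{commensurable} if there is an irreducible closed subset $\Gamma\subseteq X\times Y$, surjective and generically finite over both factors, such that $(f^a\times h^b)(\Gamma)=\Gamma$ for some $a,b\ge1$. The graph of a birational conjugacy between iterates is such a $\Gamma$.

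\begin{theorem}\label{thm: main}
For every $n\ge2$, there is a quasi-amplified endomorphism of a smooth rational projective $n$-fold which is not commensurable with any amplified endomorphism. For even $n$, it can be chosen to be an automorphism.
\end{theorem}

Theorem \ref{thm: main} is deduced in Section \ref{S:higher} from the following complete answer to both parts of Question \ref{que: main} for surfaces.

\begin{theorem}\label{thm: surface}
Let $f$ be a quasi-amplified endomorphism of a normal projective surface $X$. Then $f$ is birationally conjugate to a PCD endomorphism, and the following are equivalent.
\begin{enumerate}
\item $f$ is birationally conjugate to an amplified endomorphism.
\item $f$ is commensurable with an amplified endomorphism.
\item Either $\deg f\ge2$, or every eigenvalue of $f^*$ on the space of rational $2$-forms on $X$ is a root of unity.
\end{enumerate}
\end{theorem}

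\begin{proof}
If $\deg f\ge 2$, then $f$ is itself amplified by Lemma \ref{lem: degree}. Otherwise $f$ is an automorphism and lifts to a quasi-amplified automorphism $g$ of the minimal resolution of $X$. By Lemma \ref{lem: degree} again, $g$ has positive entropy. The implication (1) $\Rightarrow$ (2) is trivial, and the remaining assertions are
\begin{itemize}
\item Theorem \ref{thm: no model}, which gives (2) $\Rightarrow$ (3);
\item Theorem \ref{thm: model}, which gives (3) $\Rightarrow$ (1), and hence a PCD model when (3) holds;
\item Theorem \ref{thm: PCD}, which gives a PCD model when (3) fails.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
We do not decide Question \ref{que: main}(2) in dimension at least three. The examples of Theorem \ref{thm: main} are products and do have PCD models.
\end{remark}

\noindent\textbf{The main point.}
Suppose that $g^*\eta=\delta\eta$ for an automorphism $g$ of positive entropy and a rational $2$-form $\eta$, where $\delta$ is not a root of unity. The obstruction to an amplified model comes from the periods of $\eta$ on the complement of the periodic curves, and one has to know that they do not all vanish. When $\eta$ has a simple pole along a plane cubic, this can be read off from the group law, as in \cite{McM07}. In general, the polar divisor may be reducible and non-reduced, and we make no attempt to classify it. Instead, we use the semisimple part of $g$ to construct a primitive of $\eta$ near its poles, up to a holomorphic error. If the periods vanished, Hodge theory would turn this primitive into a global vector field, which positive entropy forbids.

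\medskip

The same argument determines the possible multipliers. For forms with a simple pole along a cubic, compare \cite{McM07,DJS07}.

\begin{corollary}\label{cor: multiplier}
Let $g$ be an automorphism of a smooth projective surface $S$ with dynamical degree $\lambda>1$. Let $\eta\neq0$ be a rational $2$-form with $g^*\eta=\delta\eta$, where $\delta\in\C^*$. Then $\delta$ is a root of unity or a Galois conjugate of $\lambda$. In the second case, $S$ is rational and every curve on $S$ meets a periodic curve.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem: eigenform} with Theorem \ref{thm: periods}.
\end{proof}

The exceptional case does occur, thanks to the following construction.

\begin{example}[{McMullen \cite{McM07}; see also Bedford--Kim \cite{BK09}}]\label{ex: McMullen}
There are ten smooth points of a cuspidal plane cubic such that the blowup $S$ of $\PP^2$ at these points has an automorphism $g$ with the following properties. Its dynamical degree is Lehmer's number, the largest real root of the irreducible polynomial
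\[
t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1.
\]
It preserves the strict transform of the cubic, and it multiplies the $2$-form with a simple pole along this curve by a root of the same polynomial. In particular, the multiplier is not a root of unity.
\end{example}

\section{Preliminary}

\subsection{Amplified and quasi-amplified endomorphisms}

We write $\N^1(X)$ for the real vector space of Cartier divisors modulo numerical equivalence. By the Perron--Frobenius theorem for cones, the spectral radius of $f^*|_{\N^1(X)}$ is an eigenvalue with a nef eigenvector. For a surface automorphism, this spectral radius is the \emph{dynamical degree}, and \emph{positive entropy} means that it exceeds $1$.

\begin{lemma}\label{lem: basic}
\begin{enumerate}
\item If $f$ is amplified, then so are its iterates, its lift to the normalization, and its restriction to any closed subvariety $V$ with $f(V)=V$.
\item An amplified automorphism has no periodic curve.
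\item A product of quasi-amplified endomorphisms is quasi-amplified.
\end{enumerate}
\end{lemma}

\begin{proof}
Ampleness is preserved by finite pullback, and
\[
(f^k)^*D-D=\sum_{i=0}^{k-1}(f^i)^*(f^*D-D).
\]
This gives (1). If $f$ is an automorphism and $f^k(C)=C$ for a curve $C$, then $((f^k)^*D-D)\cdot C=0$, which gives (2). For (3), the sum of the pullbacks of big divisors from the factors is big.
\end{proof}

\begin{lemma}\label{lem: degree}
Let $f$ be a quasi-amplified endomorphism of degree $d$ of a normal projective surface $X$. If $d=1$, then $f$ has positive entropy. If $d\ge2$, then $f$ is amplified.
\end{lemma}

\begin{proof}
We first show that the spectral radius of $f^*|_{\N^1(X)}$ differs from $d$. Otherwise $f^*M=dM$ for a nef class $M\ne0$. For every Cartier divisor $D$, we then have
\[
f^*D\cdot M=\tfrac1d\,f^*D\cdot f^*M=D\cdot M,
\]
so $f^*D-D$ cannot be big. This settles the case $d=1$.

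Let $d\ge2$. The map $f^*/\sqrt d$ is an isometry of the intersection form on $\N^1(X)$, which has signature $(1,\dim\N^1(X)-1)$. Such an isometry has at most one eigenvalue of modulus less than $1$, and the reciprocal of that modulus is then its spectral radius. So if $1$ were an eigenvalue of $f^*$, the spectral radius of $f^*$ would be $d$. Hence $f^*-\id$ is invertible on the rational classes, and its image contains an ample class.
\end{proof}

\subsection{Automorphisms of positive entropy}

The notation below is in force until the end of Section \ref{S:models}.

\begin{notation}\label{not: main}
Let $g$ be an automorphism of a smooth projective surface $S$ with dynamical degree $\lambda>1$, and let $\chi$ be the minimal polynomial of $\lambda$ over $\Q$. We use the following standard facts (see \cite[Section 2]{Can14}): $\chi(\lambda^{-1})=0$, and the characteristic polynomial of $g^*$ on $H^2(S,\Q)$ is the product of $\chi$ and of cyclotomic polynomials. We denote by
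\begin{itemize}
\item $W\subseteq H^2(S,\Q)$ the kernel of $\chi(g^*)$;
\item $D^+$ and $D^-$ non-zero nef classes with $g^*D^{\pm}=\lambda^{\pm1}D^\pm$;
\item $P$ the class $D^++D^-\in W_\R$;
\item $Z$ the union of the periodic curves of $g$, and $U\coloneqq S\setminus Z$.
\end{itemize}
The $\Q[g^*]$-module $W$ is irreducible and $\lambda$ is an eigenvalue on $\N^1(S)$, so $W$ consists of classes of $\Q$-divisors. By the Hodge index theorem, $D^+\cdot D^->0$, so $P$ is nef and big.
\end{notation}

\begin{lemma}\label{lem: Z}
\begin{enumerate}
\item An irreducible curve $C$ is periodic if and only if $P\cdot C=0$. There are finitely many such curves, and their intersection matrix is negative definite.
\item There is $D\in W$ such that $H\coloneqq g^*D-D$ is big, $H^2>0$, and $H\cdot C>0$ for every irreducible curve $C\not\subseteq Z$. In particular, $g$ is quasi-amplified.
\end{enumerate}
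\end{lemma}

\begin{proof}
Write $P\equiv A+E$ with $A$ an ample and $E$ an effective $\R$-divisor. A curve orthogonal to $P$ lies in $\Supp E$, so there are finitely many. These are exactly the curves orthogonal to both $D^+$ and $D^-$. Hence $g$ permutes them, and they are periodic. Conversely, a periodic curve is orthogonal to $D^\pm$ because $\lambda>1$. Negative definiteness of the curves orthogonal to a nef and big class follows from the Hodge index theorem.

The map $g^*-\id$ is invertible on $W$, so we can choose $D\in W$ with $H$ arbitrarily close to $P$. Then $H^2>0$, the class $H-E$ is ample, and $H$ is positive on the finitely many components of $E$ outside $Z$. This proves (2).
\end{proof}

By Grauert's criterion \cite{Gra62}, there is a morphism $\mu\colon S\to S_0$ onto a normal compact complex surface which contracts the connected components of $Z$ to distinct points and is an isomorphism on $U$. The map $g$ descends to an automorphism $g_0$ of $S_0$. The sections of the dualizing sheaf $\omega_{S_0}$ are the holomorphic $2$-forms outside $\mu(Z)$. The quotient $\omega_{S_0}/\mu_*\omega_S$ is coherent with finite support. In particular, every holomorphic $2$-form on $U$ is meromorphic along $Z$, and hence rational.

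\begin{lemma}\label{lem: eigenform}
Let $\eta\ne0$ be a rational $2$-form with $g^*\eta=\delta\eta$. Then $\dv(\eta)$ is supported on $Z$. If $\delta$ is not a root of unity, then $S$ is rational.
\end{lemma}

\begin{proof}
The divisor $\dv(\eta)$ is $g$-invariant, so its components are periodic.

Suppose that $S$ is not rational. It is not birationally ruled over a curve of positive genus either, since the class of a fibre would be nef, $g$-invariant, and thus orthogonal to $P$. So $mK_S\sim F\ge0$ for some $m\geq 1$. As $K_S\cdot P=0$, the divisor $F$ is supported on $Z$. Negative definiteness gives $m\dv(\eta)=F$, so $\eta$ is holomorphic. The automorphism group of a projective manifold acts on its holomorphic top forms through a finite group \cite[Theorem 14.10]{Uen75}. Hence $\delta$ is a root of unity.
\end{proof}

The next lemma is a variant of a result of Harbourne \cite{Har87}.

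\begin{lemma}\label{lem: fields}
If $S$ is rational, then every holomorphic vector field on $U$ is zero.
\end{lemma}

\begin{proof}
Such a field extends to a derivation of $\OO_{S_0}$ by normality. Derivations of a normal surface lift to its minimal resolution \cite[Proposition 1.2]{BW74}. The minimal resolution $S'$ of $S_0$ is dominated by $S$, so it is a rational projective surface, and $g$ induces an automorphism of positive entropy on it. It suffices to show that $G\coloneqq\Aut^0(S')$ is trivial.

Suppose that the general $G$-orbit is a curve. Since $g$ normalizes $G$, the class of its closure is a non-zero $g$-invariant nef class. This is impossible, as in the proof of Lemma \ref{lem: eigenform}.

Suppose that $G$ has an open orbit. Every negative curve is $G$-invariant and lies in the complement of this orbit, so there are finitely many. After iterating $g$, we can therefore contract any $(-1)$-curve equivariantly for both $g$ and $G$. Repeating this, we obtain an automorphism of positive entropy of $\PP^2$ or of a Hirzebruch surface, which is absurd.
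\end{proof}

\section{Periods of invariant forms, Proof of Theorem \ref{thm: periods}}

This section is devoted to the following statement.

\begin{theorem}\label{thm: periods}
Let $\eta\ne0$ be a rational $2$-form on $S$ with $g^*\eta=\delta\eta$, where $\delta$ is not a root of unity. Then $\chi(\delta)=0$, and $U$ contains no complete curve.
\end{theorem}

We begin with a local result. Its proof rests on the classical fact that the generalized eigenspaces of an automorphism grade a complete local ring.

\begin{proposition}\label{prop: primitive}
Let $(R,\m)$ be the local ring of a germ of a normal complex surface, and let $\omega$ be the $R$-module of germs of holomorphic $2$-forms on the punctured germ. Let $\tau$ be an automorphism of the germ. Suppose that $\eta\in\omega$ satisfies $\tau^*\eta=\delta\eta$, where $\delta\in\C^*$ is not a root of unity. Then, for every $N\geq 1$, there is a holomorphic $1$-form $\theta$ on the punctured germ such that $\eta-d\theta\in\m^N\omega$.
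\end{proposition}

\begin{proof}
Hats denote $\m$-adic completions. The modules $\omega$ and $\Der(R)$ are finitely generated, and $\widehat{\Der(R)}$ is the module of continuous $\C$-derivations of $\widehat R$. For $\xi\in\Der(R)$, the Lie derivative $L_\xi\alpha=d(\iota_\xi\alpha)$ acts on $\omega$ and satisfies
\begin{align}
L_{a\xi}\,\alpha=L_\xi(a\alpha)&=\xi(a)\,\alpha+aL_\xi\alpha,\label{eq: L1}\\
L_\xi(db\wedge dc)&=d\xi(b)\wedge dc+db\wedge d\xi(c)\label{eq: L2}
\end{align}
for $a,b,c\in R$ and $\alpha\in\omega$. By \eqref{eq: L1}, we have $L_\xi\alpha\in\m^k\omega$ whenever $\xi\in\m^{k+1}\Der(R)$ or $\alpha\in\m^{k+1}\omega$. So the Lie derivative and both identities extend to the completions.

As $\delta$ has infinite order and $\Q$ is divisible, there is a group homomorphism $\varphi\colon\C^*\to\Q$ with $\varphi(\delta)=1$. On each of the finite-dimensional spaces $R/\m^k$ and $\omega/\m^k\omega$, consider the operator which is multiplication by $\varphi(\gamma)$ on the generalized $\gamma$-eigenspace of $\tau^*$. These operators are compatible as $k$ varies. They define continuous operators
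\[
\xi\colon\widehat R\to\widehat R,\qquad \Phi\colon\widehat\omega\to\widehat\omega.
\]

An equivariant bilinear map sends generalized eigenvectors with eigenvalues $\gamma$ and $\gamma'$ into the generalized $\gamma\gamma'$-eigenspace. We apply this to the multiplication of $R/\m^k$, to its action on $\omega/\m^k\omega$, and to the map
\[
R/\m^{k+1}\times R/\m^{k+1}\longrightarrow\omega/\m^k\omega,\qquad (b,c)\longmapsto db\wedge dc.
\]
It follows that $\xi$ is a derivation and that
\[
\Phi(a\alpha)=\xi(a)\,\alpha+a\Phi(\alpha),\qquad
\Phi(db\wedge dc)=d\xi(b)\wedge dc+db\wedge d\xi(c).
\]
By \eqref{eq: L1} and \eqref{eq: L2}, the operator $\Phi-L_\xi$ is $\widehat R$-linear and kills all the forms $db\wedge dc$. These forms generate a submodule of finite colength, because the punctured germ is smooth. The module $\widehat\omega$ has positive depth, so it has no non-zero submodule of finite length. Therefore $\Phi=L_\xi$, and
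\[
L_\xi\eta=\varphi(\delta)\,\eta=\eta.
\]

Choose $\xi'\in\Der(R)$ with $\xi-\xi'\in\m^{N+1}\widehat{\Der(R)}$, and put $\theta\coloneqq\iota_{\xi'}\eta$. Then
\[
\eta-d\theta=L_{\xi-\xi'}\,\eta\in\m^N\widehat\omega\cap\omega=\m^N\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: periods}]
By Lemma \ref{lem: eigenform}, the surface $S$ is rational, and $\eta$ is holomorphic and nowhere zero on $U$.

Each point $p\in\mu(Z)$ is fixed by an iterate of $g_0$, which multiplies $\eta$ by a power of $\delta$. Take $N$ so large that $\m_p^N$ annihilates the stalk of $\omega_{S_0}/\mu_*\omega_S$ at each such $p$, and apply Proposition \ref{prop: primitive}. Multiplying the resulting $1$-forms by cut-off functions, we get a $C^\infty$ form $\theta$ of type $(1,0)$ on $U$ such that
\[
\sigma\coloneqq\eta-d\theta
\]
extends to a $C^\infty$ form on $S$ which is a holomorphic $2$-form near $Z$. The form $\sigma$ is closed and has components of types $(2,0)$ and $(1,1)$ only. Let $[\sigma]\in H^2(S,\C)$ be its class.

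\begin{claim}\label{cla: eigen}
We have $g^*[\sigma]=\delta[\sigma]$.
\end{claim}

\begin{proof}
Put $e\coloneqq g^*[\sigma]-\delta[\sigma]$. Since $[\sigma]|_U=[\eta]$, the class $e$ vanishes on $U$. So it is a linear combination of the classes of the components of $Z$. On the other hand, $\sigma$ is of type $(2,0)$ near $Z$, so $[\sigma]$ is orthogonal to these components. As $g$ permutes them, so is $e$. Negative definiteness gives $e=0$.
\end{proof}

\begin{claim}\label{cla: nonzero}
We have $[\sigma]\ne0$.
\end{claim}

\begin{proof}
Assume that $[\sigma]=0$. The component $\sigma^{1,1}$ is $\bar\partial$-closed, and by Hodge theory its Dolbeault class is the $(1,1)$-part of $[\sigma]$. So $\sigma^{1,1}=\bar\partial\beta$ for a $C^\infty$ form $\beta$ of type $(1,0)$ on $S$. Now $\sigma-d\beta$ is a closed form of type $(2,0)$, hence holomorphic, hence zero because $S$ is rational. Thus
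\[
d(\theta+\beta)=\eta\quad\text{on }U.
\]
Comparing types, we see that $\theta+\beta$ is a non-zero holomorphic $1$-form on $U$. Since $\eta$ is nowhere zero on $U$, there is a non-zero holomorphic vector field $v$ on $U$ with $\iota_v\eta=\theta+\beta$. This contradicts Lemma \ref{lem: fields}.
\end{proof}

By the two claims, $\delta$ is an eigenvalue of $g^*$ on $H^2(S,\C)$. It is not a root of unity, so $\chi(\delta)=0$. It is then a simple eigenvalue. Hence $[\sigma]$ is proportional to a vector $w\in W\otimes\Q(\delta)$, and the Galois conjugates of $w$ form a basis of $W_\C$.

Suppose that $C\subseteq U$ is a complete irreducible curve. The form $\eta$ restricts to zero on $C$, so Stokes' theorem on the normalization of $C$ gives
\[
[\sigma]\cdot C=\int_C(\eta-d\theta)=0.
\]
The class of $C$ is rational, so it is orthogonal to all the conjugates of $w$, and hence to $W_\C$. In particular, $P\cdot C=0$. By Lemma \ref{lem: Z}, we get $C\subseteq Z$, a contradiction.
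\end{proof}

\section{Birational models of surface automorphisms}\label{S:models}

We now prove the three statements from which Theorem \ref{thm: surface} was assembled.

\subsection{Non-existence of amplified models}

\begin{theorem}\label{thm: no model}
Under the assumption of Theorem \ref{thm: periods}, the automorphism $g$ is not commensurable with any amplified endomorphism. The same holds for every endomorphism birationally conjugate to $g$.
\end{theorem}

\begin{proof}
Commensurability is preserved under birational conjugation on either side, by taking the strict transform of $\Gamma$. So it suffices to treat $g$. Suppose that $h\colon Y\to Y$ is amplified and that $\Gamma\subseteq S\times Y$ realizes the commensurability. By Lemma \ref{lem: basic}(1), we may assume that $Y$ is normal. Let $p\colon\Gamma\to S$ and $q\colon\Gamma\to Y$ be the projections, and put $\phi\coloneqq(g^a\times h^b)|_\Gamma$. Both projections are generically finite, so
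\[
\deg h^b=\deg\phi=\deg g^a=1.
\]
Thus $h$ and $\phi$ are automorphisms.

The closed set $\Sigma\coloneqq q(p^{-1}(Z))$ is $h^b$-invariant and has dimension at most one. By Lemma \ref{lem: basic}(2), it is finite. Choose a point $x\in\Gamma\setminus q^{-1}(\Sigma)$ at which $p$ is quasi-finite, and a hypersurface section $B$ of $Y$ which passes through $q(x)$ and avoids $\Sigma$. Let $C$ be an irreducible component of $q^{-1}(B)$ through $x$. Then $p(C)$ is a complete curve disjoint from $Z$. This contradicts Theorem \ref{thm: periods}.
\end{proof}

\subsection{Existence of amplified models}

\begin{theorem}\label{thm: model}
Suppose that every eigenvalue of $g^*$ on the rational $2$-forms of $S$ is a root of unity. Then $S_0$ is projective and $g_0$ is amplified.
\end{theorem}

\begin{proof}
Every class in $W$ is orthogonal to the components of $Z$, because these are periodic and no root of $\chi$ is a root of unity. So it restricts to zero in $H^2(Z,\Q)$ and comes from
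\[
H^2(S,Z;\Q)\cong H^2(S_0,\mu(Z);\Q).
\]
Hence $W\subseteq\mu^*H^2(S_0,\Q)$. Let $W_0\subseteq H^2(S_0,\Q)$ be the subspace of classes killed by a power of $\chi(g_0^*)$. By primary decomposition, $\mu^*W_0=W$.

The normal surface $S_0$ is Cohen--Macaulay, so Serre duality identifies $H^2(S_0,\OO_{S_0})$ equivariantly with the dual of $H^0(S_0,\omega_{S_0})$. The latter space consists of rational $2$-forms. By assumption, all the eigenvalues of $g_0^*$ on $H^2(S_0,\OO_{S_0})$ are therefore roots of unity, and $\chi(g_0^*)$ is invertible on this space. So the equivariant map
\[
W_0\longrightarrow H^2(S_0,\OO_{S_0})
\]
is zero. By the exponential sequence, every class in $W_0$ has a positive multiple which is the first Chern class of a line bundle.

Take $D\in W$ as in Lemma \ref{lem: Z}(2). After rescaling, $D=c_1(\mu^*L)$ for a line bundle $L$ on $S_0$. The line bundle $g_0^*L\otimes L^{-1}$ has positive self-intersection and positive degree on every curve of $S_0$. The Nakai--Moishezon criterion holds on Moishezon spaces (see \cite[Theorem 3.11]{Kol90}), so this line bundle is ample.
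\end{proof}

\subsection{Existence of PCD models}

\begin{theorem}\label{thm: PCD}
Under the assumption of Theorem \ref{thm: periods}, the automorphism $g$ is birationally conjugate to a PCD automorphism of a normal projective surface.
\end{theorem}

\begin{proof}
The singular points of $Z$ form a finite $g$-invariant set. Blowing them up repeatedly, we may assume that $Z$ has simple normal crossings. Let $Z_1\subseteq Z$ be the union of the curves fixed pointwise by some iterate of $g$. Choose an iterate $g^k$ which fixes $Z_1$ pointwise.

The components of $Z_1$ are pairwise disjoint. Indeed, suppose that two of them meet at a point, and choose local coordinates with $Z=\{xy=0\}$ there. The differential of $g^k$ at this point is the identity. So $g^k$ multiplies each of $x$, $y$ and $dx\wedge dy$ by a unit with value $1$ at the origin. By Lemma \ref{lem: eigenform}, we have $\eta=u\,x^iy^j\,dx\wedge dy$ for a unit $u$ and integers $i,j$. Hence $\delta^k=1$, a contradiction.

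Every component $C$ of $Z_1$ is rational. Indeed, $S$ is rational, so the residue map $H^0(S,K_S+C)\to H^0(C,K_C)$ is an isomorphism, and $g^k$ acts trivially on the target. If $C$ had positive genus, there would be a rational $2$-form $\eta'\ne0$ fixed by $g^k$. The divisor of the function $\eta'/\eta$ is $g^k$-invariant, hence supported on $Z$, hence zero by negative definiteness. So $\eta'$ is a constant multiple of $\eta$, and again $\delta^k=1$.

Disjoint smooth rational curves of negative self-intersection on a smooth projective surface can be contracted to a normal projective surface \cite[Theorem 2.3]{Art62}. Let $S\to S_1$ be the contraction of $Z_1$. As $Z_1$ is $g$-invariant, $g$ descends to an automorphism $g_1$ of $S_1$. No iterate of $g_1$ fixes a curve pointwise, so $g_1$ has at most countably many periodic points. They are Zariski dense, since this holds for every automorphism of positive entropy of a smooth projective surface \cite[Theorem 1.1]{Xie15}, and in particular for $g$.
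\end{proof}

\section{Higher dimensions, Proof of Theorem \ref{thm: main}}\label{S:higher}

The obstruction of Theorem \ref{thm: no model} survives in products.

\begin{proposition}\label{prop: product}
Let $g$ be an endomorphism of a projective surface $S$, and let $f'$ be an endomorphism of a projective variety $X'$ with Zariski dense periodic points. If $g\times f'$ is commensurable with an amplified endomorphism, then so is $g$.
\end{proposition}

\begin{proof}
Let $h\colon Y\to Y$ be amplified, and let $\Gamma\subseteq S\times X'\times Y$ realize the commensurability. Put $\phi\coloneqq(g^a\times f'^a\times h^b)|_\Gamma$, which is a finite morphism. Let $\Gamma^\circ\subseteq\Gamma$ be the dense open subset on which the projections to $S\times X'$ and to $Y$ are both quasi-finite.

For a general point $z\in X'$, the fibre $\Gamma_z$ has pure dimension two and $\Gamma_z\setminus\Gamma^\circ$ has dimension at most one. So every irreducible component of $\Gamma_z$ is surjective and generically finite over $S$, and generically finite onto its image in $Y$. By density, we may choose such a $z$ which is periodic.

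An iterate of $\phi$ maps $\Gamma_z$ into itself. Being finite, it maps each component onto a component. Hence $\phi^m(\Gamma')=\Gamma'$ for some component $\Gamma'$ and some $m\ge1$. The image $Y'\subseteq Y$ of $\Gamma'$ is a surface with $h^{bm}(Y')=Y'$, and $h^{bm}|_{Y'}$ is amplified by Lemma \ref{lem: basic}(1). Viewed in $S\times Y'$, the subvariety $\Gamma'$ shows that $g$ is commensurable with $h^{bm}|_{Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $(S,g)$ be as in Example \ref{ex: McMullen}. By Lemma \ref{lem: Z}(2) and Theorem \ref{thm: no model}, the automorphism $g$ is quasi-amplified and is not commensurable with any amplified endomorphism. This is the case $n=2$.

For odd $n\ge3$, let $X'=\PP^{n-2}$ and let $f'$ square the homogeneous coordinates. For $n=2m\ge4$, let $X'=S^{m-1}$ and $f'=g\times\cdots\times g$. In both cases $f'$ is quasi-amplified, and its periodic points are Zariski dense by \cite[Theorem 5.1]{Fak03} and \cite[Theorem 1.1]{Xie15} respectively. The variety $S\times X'$ is smooth and rational of dimension $n$. The endomorphism $g\times f'$ is quasi-amplified by Lemma \ref{lem: basic}(3), and it is not commensurable with any amplified endomorphism by Proposition \ref{prop: product}.
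\end{proof}

\end{document}
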